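\documentclass[12pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\title[Conic bundles over even degree extensions]{A Short Proof of the Hasse Principle for Conic Bundles over Even Degree Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\to\PP^1_k$ be a conic bundle with four geometric singular fibers over a number field. Roven and Wang proved that the Hasse principle holds for $X$ over all extensions of even degree, provided that $X$ is everywhere locally soluble or has a nonconstant Brauer class. We give a short direct proof under a weaker hypothesis. It uses neither a comparison of Brauer groups under base change nor any theorem on the sufficiency of the Brauer--Manin obstruction. The point is constructed from one cubic polynomial, using only classical class field theory and strong approximation.
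\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field and let $\pi\colon X\to\PP^1_k$ be a conic bundle. The smooth fibers of $\pi$ obey the Hasse principle, but the total space need not: Iskovskikh \cite{Isk71} found a counterexample over $\Q$ with four geometric singular fibers. Roven and Wang \cite{RW25}, continuing work of Roven \cite{Rov22}, showed that no counterexample with four singular fibers survives an extension of even degree. We give a short proof of their theorem, in the following slightly stronger form.

\begin{Theorem}\label{thm:four}
Let $X\to\PP^1_k$ be a conic bundle with four geometric singular fibers over a number field $k$. Suppose that at least one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X(\A_k)\neq\emptyset$;
\item $\Br(X)/\Br_0(X)\neq0$;
\item the singular fibers do not all lie over one closed point of $\PP^1_k$.
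\end{enumerate}
Then for every extension $L/k$ of even degree,
$$X(L)\neq\emptyset\iff X(\A_L)\neq\emptyset.$$
\end{Theorem}

Cases (a) and (b) make up \cite[Theorem 1.1]{RW25}. All that we use about (b) is that it implies (c). The example in \cite[Theorem 1.3]{RW25} shows that some hypothesis is necessary.

For any number of singular fibers, the same argument gives \cite[Theorem 1.2]{RW25}, with exceptional fields that depend only on the position of these fibers.

\begin{Theorem}\label{thm:arb}
Let $X\to\PP^1_k$ be a conic bundle over a number field $k$. Let $L/k$ be a quadratic extension that does not embed over $k$ in the residue field of any closed point with singular fiber. Then
$$X(\A_L)^{\Br(X_L)}\neq\emptyset\iff X(\A_L)\neq\emptyset.$$
These conditions are equivalent to $X(L)\neq\emptyset$ if there are at most five geometric singular fibers, or if Schinzel's hypothesis holds.
\end{Theorem}

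The proof in \cite{RW25} shows that Brauer classes defined over $k$ do not obstruct over $L$, and then analyzes when $X_L$ has further classes. To obtain a point, it quotes the theorem that the Brauer--Manin obstruction is the only one for these surfaces, which rests on \cite{CTC79}, \cite{CTSSD87} and \cite{CTSD94}. Biswas, C-Ramachandran and Samanta \cite{BCS26} have since applied the same comparison of Brauer groups to everywhere locally soluble normic bundles, including Ch\^atelet surfaces.

Our proof needs neither the comparison nor the quoted theorem. We choose one parameter $t_v\in k_v$ at each place of $k$, even where $X$ has no local point, and use it at every place of $L$ above $v$. A sum of quaternion invariants evaluated at these parameters is then multiplied by $[L:k]$, so it vanishes whether or not it comes from $\Br(X)$. The vanishing of one such sum for each singular fiber lets us write down a cubic polynomial whose roots have soluble fibers (Theorem~\ref{thm:criterion}). A dimension count turns the resulting point of odd degree into a rational point (Lemma~\ref{lem:odd}). Both steps are proved in full. We quote a fibration theorem only for the clause of Theorem~\ref{thm:arb} that assumes Schinzel's hypothesis.

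Several of the ideas are borrowed. Multiplying local invariants by $[L:k]$ is the basic observation of \cite{RW25}, where it is traced to Kanevsky \cite{Kan87}. The use of Lemma~\ref{lem:odd} to force even local degrees also comes from \cite{RW25}. That lemma is due to Colliot-Th\'el\`ene and Coray \cite{CTC79}, and we prove it by Springer's degree reduction \cite{Spr52}. Theorem~\ref{thm:criterion} is a form of Salberger's theorem on zero-cycles \cite{Sal88} (see also \cite{CTSD94}), and prescribing a polynomial modulo the discriminant is his device. Harpaz and Wittenberg \cite{HW16} discovered that strong approximation outside codimension two can replace Dirichlet's theorem in that device. For conics, their step becomes the choice of two coprime integers. Our contribution is the choice of local parameters above, and the reduction of these methods to a one-page computation with symbols that needs no formal lemma, duality theorem or irreducibility theorem.

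\section{Preliminaries}

\subsection{Notation}

All fields have characteristic $0$. A conic bundle over $k$ is a smooth projective geometrically integral surface $X$ with a morphism $\pi\colon X\to\PP^1_k$ whose geometric fibers are smooth conics or pairs of distinct lines in a plane. This includes the minimal conic bundles of \cite{RW25}. We do not require minimality, so the definition is stable under base change. We write $\Br_0(X)$ for the image of $\Br(k)$ in $\Br(X)$, and $r$ for the number of geometric singular fibers.

Choose the coordinate $t$ so that $X_\infty$ is smooth. Let $S\subset\A^1_k$ be the set of closed points with singular fiber, let $f\in k[t]$ be the monic separable polynomial of degree $r$ that defines $S$, and put
$$U=\A^1_k\setminus S,\qquad E=k[t]/(f)=\prod_{P\in S}\kk(P).$$
Let $\tau=(\tau_P)\in E$ be the class of $t$. Choose $\alpha=(\alpha_P)\in E^\times$ so that $\kk(P)(\sqrt{\alpha_P})$ is the field of definition of the two lines of $X_P$. Their intersection, the node of $X_P$, is a $\kk(P)$-point of $X$.

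We recall the standard equation of $X$. The relative anticanonical map embeds $X$ in a $\PP^2$-bundle. Since vector bundles on $\PP^1$ split, the image has an equation
$$Q(x_0,x_1,x_2)=\sum_{i,j}q_{ij}x_ix_j=0.$$
Here $q_{ij}=q_{ji}$ is a binary form of degree $(d_i+d_j)/2$, the integers $d_0,d_1,d_2$ have the same parity, and forms of negative degree are zero. As $X$ is smooth, $\det(q_{ij})$ has simple zeros, so $d_0+d_1+d_2=r$.

\begin{Lemma}[Colliot-Th\'el\`ene--Coray]\label{lem:odd}
If $r\le5$ and $X$ has a point over an extension of $k$ of odd degree, then $X(k)\neq\emptyset$.
\end{Lemma}

\begin{proof}
If $r$ is odd, then all $d_i$ are odd and some $d_i\le1$. The form $q_{ii}$ is then linear or zero, and the $i$th coordinate point over a rational zero of $q_{ii}$ lies on $X$.

Let $r$ be even, so that all $d_i$ are even. A conic with a point of odd degree has a rational point. Hence there is a closed point $D\in\PP^1_k$ of odd degree $m$ whose fiber has a $\kk(D)$-point $p$. Take $m$ minimal. If $m=1$ we are done, so suppose $m\geq3$.

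The triples $x=(x_0,x_1,x_2)$ of binary forms with $\deg x_i=m-1-d_i/2$ form a $k$-vector space of dimension at least $3m-r/2>2m$. Requiring $x(D)$ to lie on the line in $\kk(D)^3$ given by $p$ imposes $2m$ linear conditions, so there is a solution $x\neq0$. The form $Q(x)$ has degree $2m-2$ and vanishes at $D$. Let $h=\gcd(x_0,x_1,x_2)$.

If $Q(x)=0$, then $x/h$ is a section of $\pi$ and $X(k)\neq\emptyset$. Otherwise $h^2\mid Q(x)$ gives $\deg h<m$, so $h(D)\neq0$. Thus $Q(x/h)$ is a nonzero form of even degree at most $2m-2$ that vanishes at $D$. It must also vanish at a closed point $D'$ of odd degree at most $m-2$. Then $x/h$ gives a $\kk(D')$-point of $X_{D'}$, contrary to the choice of $m$.
\end{proof}

\subsection{The Brauer class of a conic bundle}

For the standard facts on residues and conics used here, see \cite[Chapters 1 and 7, and \S11.3]{CTS21}. The smooth fibers of $\pi$ define a class $A\in\Br(U)$, which has residue $\alpha_P$ at each $P\in S$ and is unramified at $\infty$. For $P\in S$, the class
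$$A_P=\Cor_{\kk(P)/k}(\alpha_P,t-\tau_P)\in\Br(U)[2]$$
has residue $\alpha_P$ at $P$, residue $\Nm_{\kk(P)/k}(\alpha_P)$ at $\infty$, and no other residues. By Faddeev's theorem, a class in $\Br(k(t))$ with no residues on $\A^1_k$ is constant. Therefore
\begin{equation}\label{eq:faddeev}
A=C+\sum_{P\in S}A_P\quad\text{for some }C\in\Br(k),\qquad\text{and}\qquad\Nm_{E/k}(\alpha)\in k^{\times2}.
\end{equation}
So for any field $K\supseteq k$ and any $\theta\in U(K)$, the conic $X_\theta$ has a $K$-point if and only if the class
\begin{equation}\label{eq:fiber}
A(\theta)=C_K+\Cor_{E\otimes_k K/K}(\alpha,\theta-\tau)\in\Br(K)
\end{equation}
is zero.

\begin{Lemma}\label{lem:brauer}
On $\pi^{-1}(U)$, every class in $\Br(X)$ is the sum of a constant class and some of the $\pi^*A_P$. If $|S|=1$, then $\Br(X)=\Br_0(X)$.
\end{Lemma}

\begin{proof}
Every Brauer class on a smooth conic comes from its ground field. So a class in $\Br(X)$ is generically $\pi^*B$ with $B\in\Br(k(t))$. The residue of $B$ at a closed point $P$ becomes trivial in the function field of each component of $X_P$. It is therefore trivial for $P\notin S$, and trivial or $\alpha_P$ for $P\in S$. Subtracting the appropriate $A_P$ from $B$ leaves a constant class. If $S=\{P\}$, then $\pi^*A_P$ is itself constant, by \eqref{eq:faddeev} and $\pi^*A=0$. Both claims follow, since the Brauer group of a smooth variety injects into that of its function field.
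\end{proof}

\subsection{Local and global invariants}

From now on $k$ is a number field. For a finite set $\Sigma$ of places containing the archimedean ones, $\OO_\Sigma$ denotes the ring of $\Sigma$-integers. We use the following classical facts; see \cite[Chapters II, VI and VII]{CF67}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:local} In a finite extension of local fields, restriction multiplies the invariant of a Brauer class by the degree, and corestriction preserves it. In odd residue characteristic, the symbol of two units is trivial.
\item\label{F:global} The local invariants of a class in $\Br(k)$ are almost all zero, have sum zero, and determine the class.
\item\label{F:recip} Let $a\in k^\times$, and let $(b_v)$ be an id\`ele with $\sum_v\inv_v(a,b_v)=0$. Then there is $e\in k^\times$ such that every $b_v/e$ has the form $x_v^2-ay_v^2$ with $x_v,y_v\in k_v$. This is Artin reciprocity for $k(\sqrt a)/k$, and is trivial if $a$ is a square.
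\item\label{F:strong} If $v_0\notin\Sigma$, then $\OO_{\Sigma\cup\{v_0\}}$ is dense in $\prod_{v\in\Sigma}k_v$ (strong approximation).
\item\label{F:split} Infinitely many places of $k$ split completely in any given finite extension.
\end{enumerate}

Write $E_v=E\otimes_kk_v$. A point of $U(\A_k)$ is a family of elements $t_v\in k_v$ such that $(t_v-\tau)_v$ is an id\`ele of $E$. For such a family, $A_P(t_v)$ and $A(t_v)$ vanish for almost all $v$.

There is always a point $(t_v)\in U(\A_k)$ such that
\begin{equation}\label{eq:choice}
X_{t_v}(k_v)\neq\emptyset\quad\text{whenever}\quad X(k_v)\neq\emptyset.
\end{equation}
Indeed, for almost all $v$ we can take $t_v$ integral with $f(t_v)$ a unit, and then $A(t_v)=0$ with finitely many exceptions. At the remaining places, $X(k_v)$ is either empty or Zariski dense, by the implicit function theorem.

\section{Proofs of main theorems}

\begin{Theorem}\label{thm:criterion}
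Let $X\to\PP^1_k$ be a conic bundle over a number field. Suppose that $(t_v)\in U(\A_k)$ satisfies
\begin{equation}\label{eq:hyp}
X_{t_v}(k_v)\neq\emptyset\ \text{ for all }v,\qquad\sum_v\inv_vA_P(t_v)=0\ \text{ for all }P\in S.
\end{equation}
Then $X$ has a point over an extension of odd degree. If $r\le5$, then $X(k)\neq\emptyset$.
\end{Theorem}

\begin{proof}
The second claim follows from the first by Lemma~\ref{lem:odd}. If $r$ is odd, some node has odd degree. If $r=0$, then $A=C=0$ by \ref{F:global}. So we may assume that $n=r-1$ is odd and positive. For Theorem~\ref{thm:four} only $n=3$ is needed.

\smallskip
\emph{Construction of a polynomial.}
By \ref{F:local} and \eqref{eq:hyp}, we can apply \ref{F:recip} in each field $\kk(P)$ to $\alpha_P$ and the id\`ele $((t_v-\tau_P)^n)_v$. This gives $e\in E^\times$ and $x_v,y_v\in E_v$ with
$$(t_v-\tau)^n=e(x_v^2-\alpha y_v^2)\qquad\text{for all }v.$$
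Take $\Sigma$ so large that $C$ is trivial at all places outside $\Sigma$, that $f\in\OO_\Sigma[t]$, and that $2$, $\alpha$ and $e$ are units of $\OO_\Sigma[\tau]$. By \ref{F:split}, there is $v_0\notin\Sigma$ such that $\alpha$ is a square in $E_{v_0}$. Put $\OO=\OO_{\Sigma\cup\{v_0\}}$.

The ring $\OO[\tau]$ has $\OO$-basis $1,\tau,\dots,\tau^n$, so it is dense in $\prod_{v\in\Sigma}E_v$ by \ref{F:strong}. Choose $y\in\OO[\tau]\cap E^\times$ close to $y_v$ for all $v\in\Sigma$. Then choose $z\in\OO[\tau]$ so that $x=1+yz$ is close to $x_v$ for all $v\in\Sigma$. Let $g\in\OO[t]$ be the unique polynomial of degree at most $n$ with
$$g(\tau)=e(x^2-\alpha y^2).$$

Comparing coordinates in the basis $1,\tau,\dots,\tau^n$, we see that $g$ is as close as we wish to $(t-t_v)^n$ for $v\in\Sigma$. We may thus assume that $\deg g=n$, and that for $v\in\Sigma$ every root $\theta\in\overline{k_v}$ of $g$ is so close to $t_v$ that
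\begin{equation}\label{eq:square}
(\theta-\tau)/(t_v-\tau)\in\bigl(E\otimes_kk_v(\theta)\bigr)^{\times2}.
\end{equation}
The required closeness does not depend on the field $k_v(\theta)$, because in any finite extension of $k_v$ an element $u$ with $|u-1|_v<\min(1,|4|_v)$ is a nonzero square.

\smallskip
\emph{The fiber over a root.}
Since $n$ is odd, $g$ has a root $\theta$ for which $M=k(\theta)$ has odd degree over $k$. By \eqref{eq:square}, $\theta\in U(M)$. We claim that $X_\theta(M)\neq\emptyset$. By \ref{F:global}, it suffices to show that the class \eqref{eq:fiber} vanishes over every completion $K$ of $M$. Let $v$ be the place of $k$ below $K$.

If $v\in\Sigma$, then \eqref{eq:square} gives $A(\theta)=A(t_v)_K=0$. If $v=v_0$, then $C_K=0$ and $\alpha$ is a square in $E\otimes_kK$, so again $A(\theta)=0$.

For any other $v$ we have $C_K=0$, and $\OO[\tau]$ maps into the ring of integers of every field factor $K'$ of $E\otimes_kK$. If $\theta$ is not integral in $K$, the projection formula gives
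$$A(\theta)=(\Nm_{E/k}(\alpha),\theta)+\Cor_{E\otimes_k K/K}(\alpha,1-\tau/\theta).$$
This is zero, since the norm is a square and $\alpha$ and $1-\tau/\theta$ are units. If $\theta$ is integral, then $(\alpha,\theta-\tau)$ is a symbol of two units of $K'$, unless $\theta\equiv\tau$ modulo the maximal ideal of $K'$. In that case
$$e(x^2-\alpha y^2)=g(\tau)\equiv g(\theta)=0.$$
As $e$ is a unit and $x=1+yz$, this forces $y\not\equiv0$ and $\alpha\equiv(x/y)^2$. By Hensel's lemma, $\alpha$ is a square in $K'$. So the symbol is trivial in every $K'$, and $A(\theta)=0$.
\end{proof}

\begin{Lemma}\label{lem:even}
Let $L/k$ have even degree. Assume that $\kk(P)\otimes_kL$ is a field for each $P\in S$, and that $[L_w:k_v]$ is even whenever $w\mid v$ and $X(k_v)=\emptyset$. Choose $(t_v)$ as in \eqref{eq:choice}, and set $t_w=t_v$ for all $w\mid v$. Then $(t_w)\in U(\A_L)$ satisfies \eqref{eq:hyp} for $X_L$.
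\end{Lemma}

\begin{proof}
If $X(k_v)\neq\emptyset$, the conic $X_{t_v}$ already has a $k_v$-point. Otherwise $[L_w:k_v]$ is even, and the conic has an $L_w$-point by \ref{F:local}. Each $P\in S$ remains a single closed point over $L$, so the class attached to it over $L$ is the restriction of $A_P$. Since $2A_P=0$, \ref{F:local} gives
\[
\sum_w\inv_wA_P(t_w)=\sum_v\sum_{w\mid v}[L_w:k_v]\inv_vA_P(t_v)=[L:k]\sum_v\inv_vA_P(t_v)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
We assume $X(\A_L)\neq\emptyset$ and show that $X(L)\neq\emptyset$. The converse is trivial.

Suppose first that $S=\{P\}$. Then (c) fails, and so does (b) by Lemma~\ref{lem:brauer}. Hence $X(\A_k)\neq\emptyset$. For $(t_v)$ as in \eqref{eq:choice} we have $A(t_v)=0$ for all $v$, so $A_P(t_v)=-C_{k_v}$ by \eqref{eq:faddeev}. The invariants of $C$ sum to zero, so \eqref{eq:hyp} holds. Theorem~\ref{thm:criterion} gives $X(k)\neq\emptyset$.

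Suppose now that $|S|\geq2$. If $f$ has a root in $L$, the node above that root is an $L$-point. Otherwise $f$ is a product of two quadratic polynomials over $k$, both irreducible over $L$. If $X(k_v)=\emptyset$ and $w\mid v$, then $[L_w:k_v]$ is even by Lemma~\ref{lem:odd} over $k_v$, because $X(L_w)\neq\emptyset$. So Lemma~\ref{lem:even} applies, and Theorem~\ref{thm:criterion} over $L$ gives $X(L)\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arb}]
Assume $X(\A_L)\neq\emptyset$. Each $\kk(P)\otimes_kL$ is a field by hypothesis. If $X(k_v)=\emptyset$ and $w\mid v$, then $L_w\neq k_v$, so $[L_w:k_v]=2$. Thus Lemma~\ref{lem:even} applies. Choose an $L_w$-point on each fiber $X_{t_w}$. By \eqref{eq:hyp}, \ref{F:global} and Lemma~\ref{lem:brauer} over $L$, these points form an element of $X(\A_L)^{\Br(X_L)}$.

If $r\le5$, Theorem~\ref{thm:criterion} gives $X(L)\neq\emptyset$. For arbitrary $r$ we use \cite[Theorem 4.2]{CTSD94}: under Schinzel's hypothesis, a conic bundle over the projective line over a number field has a rational point whenever its Brauer--Manin set is nonempty. The remaining implications follow from $X(L)\subseteq X(\A_L)^{\Br(X_L)}\subseteq X(\A_L)$.
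\end{proof}

\end{document}
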